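\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tx}{\tilde{x}}

\title{A SHORT PROOF OF THE CLASSIFICATION OF QUASITORIC MANIFOLDS OVER THE DUAL CYCLIC POLYTOPES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasui classified the quasitoric manifolds over the dual cyclic polytope $C^n(m)^*$ for $n>3$ and for $m-n=3$.
His proof compares cohomology rings case by case and ends with a computer calculation.
We give a short proof that can be checked by hand.
For $n=3$ we read the first Pontrjagin class off the cohomology ring.
For $n=4,5$ we recover the characteristic matrix from the ring, by a first-order computation in a single algebra over $\F$.
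\end{abstract}

\maketitle

\section{INTRODUCTION}

A quasitoric manifold, in the sense of Davis and Januszkiewicz \cite{DJ91}, is a closed $2n$-manifold with a locally standard $T^n$-action whose orbit space is a simple polytope $P$.
Small covers are the analogues for the group $(\Z/2)^n$.
Let $\M_P$, $\M_P^{\rm homeo}$ and $\M_P^{\rm coh}$ be the sets of quasitoric manifolds over $P$ up to weakly equivariant homeomorphism, up to homeomorphism, and up to isomorphism of graded integral cohomology rings.
There are surjections $\M_P\to\M_P^{\rm homeo}\to\M_P^{\rm coh}$.

We consider the dual $C^n(m)^*$ of the cyclic $n$-polytope with $m$ vertices.
If $n\le2$ or $m-n\le2$, it is a polygon, a simplex or a product of two simplices; for these see \cite{DJ91,CPS12}.
Hasui \cite{Has15} settled all the remaining cases with $n>3$ or $m-n=3$, as follows.

\begin{thm}[Hasui]\label{thm:none}
Suppose that $n\ge4$ and $m\ge n+4$, or that $n\ge6$ and $m\ge n+3$.
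Then $C^n(m)^*$ supports neither a quasitoric manifold nor a small cover.
\end{thm}

\begin{thm}[Hasui]\label{thm:main}
Let $P=C^n(n+3)^*$.
\begin{enumerate}
\item[$(1)$] For $n=3$, the three sets $\M_P$, $\M_P^{\rm homeo}$, $\M_P^{\rm coh}$ are countably infinite.
The map $\M_P^{\rm homeo}\to\M_P^{\rm coh}$ is bijective, and $\M_P\to\M_P^{\rm homeo}$ is not.
\item[$(2)$] For $n=4$, each of the three sets has $4$ elements.
\item[$(3)$] For $n=5$, each of the three sets has $46$ elements.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{Has15} first lists the characteristic matrices and then searches for isomorphisms between the resulting rings.
For $n=3$ it also uses connected sums and the classification in \cite{CPS12}.
For $n=5$ the last step is done by computer.

In this paper we prove both theorems without comparing individual rings.
Instead we show the following, where $v_i\in H^2(M;\Z)$ is dual to the submanifold over the $i$-th facet.

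\begin{thm}\label{thm:rigid}
Let $M$, $\tilde M$ be quasitoric manifolds over $C^n(n+3)^*$, and let $\phi\colon H^*(M;\Z)\to H^*(\tilde M;\Z)$ be a graded ring isomorphism.
If $n=3$, then $\phi$ is induced by a homeomorphism.
If $n=4$ or $5$, then $\phi(v_i)=\pm\tilde v_{\pi(i)}$ for a combinatorial symmetry $\pi$ of the polytope.
\end{thm}

For $n=3$ the reason is that the cubic form is in general a sum of three cubes, and this decomposition determines $p_1$.
For $n=4$ the classes $v_i$ reduce mod $2$ to the seven points of the Fano plane.
These points admit no first-order deformation that fixes the cohomology ring (Lemma \ref{lem:key}), so an isomorphism is determined modulo every power of $2$.
The same lemma drives the case $n=5$.
The numbers $4$ and $46$ then both come from one small system of equations, which we solve in full.

Several ingredients are due to others.
The use of Jupp's theorem for $n=3$, and the idea of starting mod $2$ for $n=4,5$, are from \cite{Has15}.
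Erokhovets \cite{Ero09} studied polytopes with $n+3$ facets by Gale diagrams, and his results contain the quasitoric case of Theorem \ref{thm:none} for $m=n+3$.
L\"u, Ma and Sun \cite{LMS16} treated $C^4(m)^*$ by a mod $2$ argument of the same kind as the one below.
We claim no novelty for Section \ref{sec:small}.
Viewing a characteristic matrix on a wedge, such as $C^5(8)^*$, as a pair of characteristic matrices is the method of Choi and Park \cite{CP16}.
The classes $v_i$ were recovered from the cohomology ring for a different family of polytopes in \cite{BEMPP17}.
What we add is the formula for $p_1$ and the Hensel-type lifting argument.
We also obtain the uniqueness of the small covers over $C^4(7)^*$ and $C^5(8)^*$.
Hasui's separate theorem on small covers over $C^3(m)^*$ is not revisited.

The paper is arranged as follows.
Sections \ref{sec:basic} and \ref{sec:cyclic} collect the standard facts we use.
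Section \ref{sec:3} deals with $n=3$.
Section \ref{sec:small} contains the mod $2$ combinatorics and the proof of Theorem \ref{thm:none}.
Sections \ref{sec:4} and \ref{sec:5} deal with $n=4$ and $n=5$.

\section{CONFIGURATIONS AND COHOMOLOGY}\label{sec:basic}

Let $P$ be a simple $n$-polytope with facets $F_1,\dots,F_m$.
We call $\sigma\subseteq\{1,\dots,m\}$ a \emph{face} if $\bigcap_{i\in\sigma}F_i\ne\emptyset$, and a \emph{vertex} if moreover $|\sigma|=n$.
A \emph{symmetry} is a permutation of the indices that preserves the faces.

\subsection{Configurations}
A \emph{characteristic matrix} is an integer $n\times m$ matrix whose columns indexed by any vertex form a basis of $\Z^n$.
We work with the Gale dual notion.

\begin{df}
A \emph{configuration} on $P$ is a family $v_1,\dots,v_m$ in a lattice $L$ of rank $m-n$ such that $(v_i)_{i\notin\sigma}$ is a basis of $L$ for every vertex $\sigma$.
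Two configurations are \emph{isomorphic} if some isomorphism of lattices sends each $v_i$ to $\pm\tilde v_i$.
They are \emph{equivalent} if they become isomorphic after a symmetry.
Mod $2$ characteristic matrices and mod $2$ configurations are defined in the same way over $\F$.
\end{df}

A characteristic matrix gives a configuration: let $L$ be $\Z^m$ modulo the row lattice, and let $v_i$ be the image of the $i$-th unit vector.
Conversely, a basis of the relations among the $v_i$ gives the rows of a characteristic matrix.

Let $S$ be the symmetric algebra of $L$, graded so that $L$ has degree one.
Put $v_\sigma=\prod_{i\in\sigma}v_i$, and let $I\subset S$ be the ideal generated by the $v_\sigma$ for which $\sigma$ is not a face.

\begin{thm}[Davis and Januszkiewicz \cite{DJ91}; see also {\cite[Chapter 7]{BP15}}]\label{thm:DJ}\leavevmode
\begin{enumerate}
\item[$(1)$] Quasitoric manifolds (resp.\ small covers) over $P$, up to weakly equivariant homeomorphism, correspond bijectively to configurations (resp.\ mod $2$ configurations) on $P$, up to equivalence.
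\item[$(2)$] The quasitoric manifold $M$ of a configuration is smooth and simply connected.
Its cohomology is torsion-free, and $H^*(M;\Z)=S/I$ with $H^2(M;\Z)=L$.
For a face $\sigma$, the class $v_\sigma$ is dual to the quasitoric submanifold over $\sigma$; in particular it generates $H^{2n}(M;\Z)$ if $\sigma$ is a vertex.
Moreover $p_1(M)=\sum_i v_i^2$.
\end{enumerate}
\end{thm}

Thus, given an isomorphism of cohomology rings, we may identify the two lattices and regard it as \emph{two configurations in one lattice with the same ideal $I$}.

\subsection{Annihilators}
We write $(I:g)=\{f\in S\mid fg\in I\}$.
The next lemma is standard.

\begin{lem}\label{lem:ann}
For a face $\sigma$, the ideal $(I:v_\sigma)$ is generated by the monomials $v_\tau$ such that $\tau\cap\sigma=\emptyset$ and $\tau\cup\sigma$ is not a face.
The same holds after reduction mod $2$.
\end{lem}

\begin{proof}
Let $N\subset M$ be the submanifold over $\sigma$.
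By Theorem \ref{thm:DJ} applied to $N$, the restriction $S\to H^*(N)$ is onto, and its kernel is generated by these monomials.
Since $\langle fgv_\sigma,[M]\rangle=\pm\langle (fg)|_N,[N]\rangle$ for all $g$, Poincar\'e duality shows that $fv_\sigma=0$ in $H^*(M)$ if and only if $f|_N=0$.
This works with coefficients in $\Z$ or in $\F$.
\end{proof}

\section{CYCLIC POLYTOPES}\label{sec:cyclic}

By Gale's evenness condition \cite[Theorem 0.7]{Zie95}, an $n$-subset of $\{1,\dots,m\}$ is a vertex of $C^n(m)^*$ if and only if an even number of its elements lie between any two omitted indices.
For $m=n+3$, the complements of the vertices are therefore the triples $a<b<c$ with $b-a$ and $c-b$ odd.
We call them \emph{basic triples}.

Let $N$ be the odd number among $n+2$ and $n+3$.
For even $n$, the basic triples are those that cut the cycle $\Z/N$ into three arcs of odd length.
For odd $n$ they are the same, except that the extra index $N+1$ may replace the index $1$.

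We now relabel.
For $j\in\Z/N$ put $x_j=v_i$, where $1\le i\le N$ and $i\equiv 2j+1 \bmod N$.
For odd $n$ put also $x_0'=v_{N+1}$ and $q=x_0x_0'$.
In the new labels the basic triples are as follows, with $0'$ allowed in place of $0$ when $n$ is odd:
\begin{align*}
n=3&:\quad \{j,j+1,j+3\}\quad(j\in\Z/5),\\
n=4,5&:\quad \{j,j+1,j+4\},\ \{j,j+2,j+4\}\quad(j\in\Z/7).
\end{align*}
A set fails to be a face exactly when it meets every basic triple.
This gives (cf.\ \cite[Section 3.2]{Ero09})
\begin{align*}
n=3&:\quad I=(x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4q,\ qx_1),\\
n=4&:\quad I=(x_{j-1}x_jx_{j+1}\mid j\in\Z/7),\\
n=5&:\quad I=(x_1x_2x_3,\ x_2x_3x_4,\ x_3x_4x_5,\ x_4x_5x_6,\ x_5x_6q,\ x_6qx_1,\ qx_1x_2).
\end{align*}
The reflection $j\mapsto-j$ is a symmetry in each case.
So are the rotations $j\mapsto j+c$ for $n=4$, and the exchange of $0$ and $0'$ for odd $n$.
A configuration on $C^5(8)^*$ is the same thing as a pair of configurations on $C^4(7)^*$ that share $x_1,\dots,x_6$.

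The lattice $L$ has rank three.
We fix an orientation of it and write
\[
[i,j,k]=\det(x_i,x_j,x_k),\qquad \xi_{ij}=\det(x_i,x_j,\,\cdot\,)\in L^*.
\]
We regard elements of $S$ as polynomial functions on $L^*$, so that $x_k(\xi_{ij})=[i,j,k]$.

\section{CLASSIFICATION OVER $C^3(6)^*$}\label{sec:3}

Here the basic triples are $013$, $023$, $024$, $124$, $134$, together with those obtained by replacing $0$ by $0'$.

\begin{prop}\label{prop:p1}
Every graded isomorphism between the cohomology rings of two quasitoric manifolds over $C^3(6)^*$ preserves $p_1$.
\end{prop}

\begin{proof}
We describe $p_1$ in terms of the ring alone.
Let $\Xi$ be the set of primitive vectors of $L^*$ at which all quadrics in $I$ vanish.
Then $\Xi=\{\pm\xi_{13},\pm\xi_{23},\pm\xi_{24}\}$.
With $a=|[1,2,3]|$ and $b=|[2,3,4]|$, the absolute values of our linear forms on $\Xi$ are
\[
\begin{array}{c|ccccc}
 & x_0,\,x_0' & x_1 & x_2 & x_3 & x_4\\ \hline
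\xi_{13} & 1 & 0 & a & 0 & 1\\
\xi_{23} & 1 & a & 0 & 0 & b\\
\xi_{24} & 1 & 1 & 0 & b & 0
\end{array}
\]
We shall see that $\Xi$ has six elements if $ab\ne0$ and four otherwise, so the ring distinguishes the two cases below.

\smallskip
\emph{Case $ab\neq0$.}
By the table, $\xi_{13},\xi_{23},\xi_{24}$ are linearly independent.
Let $e_1,e_2,e_3$ be the dual basis of $L\otimes\Q$.
The three independent quadrics $x_1x_2$, $x_2x_3$, $x_3x_4$ vanish on $\Xi$, so they span the same space as $e_1e_2$, $e_2e_3$, $e_3e_1$.
Hence a form $f$ of degree $d\ge2$ equals
\[
f(\xi_{13})e_1^d+f(\xi_{23})e_2^d+f(\xi_{24})e_3^d
\]
in $H^*(M;\Q)$.
The vertex monomials $x_0x_2x_4$, $x_0x_1x_4$, $x_0x_1x_3$ thus become $\pm ae_1^3$, $\pm ab\,e_2^3$, $\pm be_3^3$.
So the numbers $d_i=|\langle e_i^3,[M]\rangle|^{-1}$ are $(d_1,d_2,d_3)=(a,ab,b)$.
Likewise
\begin{align*}
p_1&=(a^2+3)e_1^2+(a^2+b^2+2)e_2^2+(b^2+3)e_3^2\\
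&=\sum_i(d_i^2+3)e_i^2-(a^2-1)(b^2-1)e_2^2 .
\end{align*}
The ring determines the pairs $(\pm e_i,d_i)$ up to order, and $a,b$ are the two smallest of the $d_i$.
The last term is nonzero only if $a,b\ge2$, and then $e_2$ is singled out by $d_2>d_1,d_3$.
So the ring determines $p_1$.

\smallskip
\emph{Case $ab=0$.}
After the reflection we may assume $a=0$.
Then $x_1=\alpha x_2+\beta x_3$ with $\alpha,\beta\in\Z$, and the basic triples $134$ and $124$ give $|\alpha|=|\beta|=b=1$.
In particular $\xi_{13}=\pm\xi_{23}\ne\pm\xi_{24}$.
Take the basis $X=\alpha x_2$, $Y=\beta x_3$, $Z=x_4$ of $L$.
Up to sign, $x_0=Z\pm Y+kX$ and $x_0'=Z\pm Y+k'X$.
The quadratic relations are $X^2=XY=YZ=0$.
With $W=Z+\frac13(k+k')X$, we get in $H^*(M;\Q)$
\[
p_1=4Y^2+3W^2,\qquad W^3=x_4q=0,\qquad XZ^2=\pm x_0x_2x_4\ne0 .
\]
It remains to see that the ring determines $\pm Y$ and $\pm W$.

The group $H^4$ has the basis $XZ,Y^2,Z^2$.
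In this basis one sees that $\pm X,\pm Y$ are the only primitive classes for which multiplication $H^2\to H^4$ has rank one.
They are told apart by $X^2=0\ne Y^2$.
The annihilator of $Y$ in $H^2$ is $\Z X\oplus\Z Z$, so the set $\pm Z+\Q X$ is determined.
Since $(W+\delta X)^3=3\delta XZ^2$, the only elements of this set with cube zero are $\pm W$.
\end{proof}

We combine this with the following case of the classification of $6$-manifolds.

\begin{thm}[Jupp \cite{Jup73}]\label{thm:Jupp}
For closed, smooth, simply connected $6$-manifolds with torsion-free cohomology, a graded isomorphism of integral cohomology rings that preserves $w_2$ and $p_1$ is induced by a homeomorphism.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $n=3$ and of Theorem \ref{thm:main}(1)]
Wu's formula gives $w_2xy=x^2y+xy^2$ for $x,y\in H^2(M;\F)$.
The products $xy$ span $H^4(M;\F)$, so every ring isomorphism preserves $w_2$.
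By Proposition \ref{prop:p1} and Theorem \ref{thm:Jupp}, it is induced by a homeomorphism.
Hence $\M_P^{\rm homeo}\to\M_P^{\rm coh}$ is bijective.

For integers $a,k\ge0$ with $ak=0$, the following is a configuration in the lattice with basis $X,Y,Z$:
\[
x_0,x_0'=Z+Y\pm kX,\qquad x_1=X+Y+aZ,\qquad (x_2,x_3,x_4)=(X,Y,Z).
\]
For $a\ge1$ we have $\max_i d_i=a$, so infinitely many rings occur.
For $a=0$ we have $I=(X^2,XY,YZ,Z^3,XZ^2+Y^3)$ for every $k$, so these manifolds are all homeomorphic.
Since $|\det(x_0,x_0',x_3)|=2k$ is unbounded, they lie in infinitely many classes of $\M_P$.
Finally, $\M_P$ is countable by Theorem \ref{thm:DJ}.
\end{proof}

\section{SMALL COVERS IN DIMENSIONS AT LEAST FOUR}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:none}]
It suffices to exclude a mod $2$ characteristic matrix $(\lambda_1,\dots,\lambda_m)$.
By the evenness condition, the images of $\lambda_2,\dots,\lambda_m$ in $\F^n/\langle\lambda_1\rangle$ form such a matrix on $C^{n-1}(m-1)^*$.
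So we need only consider $C^4(m)^*$ with $m\ge8$, and $C^6(9)^*$.

On $C^4(m)^*$, any two of the $2m$ sets $\{i\}$, $\{i,i+1\}$ ($i\in\Z/m$) lie in a common vertex.
Distinct subsets of a basis have distinct sums.
So the $2m$ vectors $\lambda_i$, $\lambda_i+\lambda_{i+1}$ in $\F^4$ are distinct and nonzero, which forces $m\le7$.

On $C^6(9)^*$, any two indices lie in a basic triple: they cut $\Z/9$ into an odd arc and an even arc, and the even arc splits into two odd ones.
A mod $2$ configuration would thus consist of nine distinct vectors in $\F^3$, which is impossible.
\end{proof}

\begin{lem}\label{lem:fano}
Let $n=4$ or $5$.
In a mod $2$ configuration on $C^n(n+3)^*$, the vectors $x_0,\dots,x_6$ are the seven nonzero vectors, and $x_0'=x_0$ if $n=5$.
After the reflection if necessary,
\begin{equation}\label{eq:fano}
x_j+x_{j+1}+x_{j+3}=0\qquad(j\in\Z/7).
\end{equation}
\end{lem}

\begin{proof}
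Any two indices in $\Z/7$ lie in a basic triple, which gives the first assertion.
The pair $\{j,j+3\}$ forms a basic triple with each of $j+4$, $j+5$, $j+6$.
So $x_j+x_{j+3}$ is $x_{j+1}$ or $x_{j+2}$.
If it is $x_{j+1}$, then $x_{j+1}+x_{j+4}\neq x_{j+3}$ because $x_{j+4}\ne x_j$, and the first alternative holds for $j+1$ as well.
Hence the same alternative holds for all $j$.
The reflection exchanges the two.
\end{proof}

The relations \eqref{eq:fano} determine the mod $2$ configuration up to isomorphism, and they are realized by $x_j=\alpha^j\in\mathbb{F}_8$ with $\alpha^3=\alpha+1$.
So each of $C^4(7)^*$ and $C^5(8)^*$ supports exactly one small cover up to weakly equivariant homeomorphism.

We call a configuration \emph{positive} if it satisfies \eqref{eq:fano} mod $2$.
Every configuration on these two polytopes is equivalent to a positive one.
In a positive configuration, three distinct indices in $\Z/7$ have an even determinant exactly when they form a \emph{line} $\{j,j+1,j+3\}$.

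\section{CLASSIFICATION OVER $C^4(7)^*$}\label{sec:4}

\subsection{Rigidity}
A bar denotes reduction mod $2$.
For a positive configuration on $C^4(7)^*$ put $B=\bar S/\bar I$.
Up to isomorphism this is one fixed algebra.
The following lemma is the heart of the paper.

\begin{lem}\label{lem:key}\leavevmode
\begin{enumerate}
\item[$(1)$] Two positive configurations in $L$ with the same ideal $\bar I$ agree mod $2$ after a rotation.
\item[$(2)$] Let $y_j\in\bar L$ $(j\in\Z/7)$, and suppose that all the elements
\[
E_j=y_{j-1}x_jx_{j+1}+x_{j-1}y_jx_{j+1}+x_{j-1}x_jy_{j+1}
\]
vanish in $B$.
Then $y_j\in\langle x_j\rangle$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:ann}, the linear forms annihilating $x_0x_1$, $x_0x_2$, $x_0x_3$ in $B$ are $\langle x_2,x_6\rangle$, $\langle x_1\rangle$, $0$ respectively.
So $B$ determines which pairs of nonzero vectors have consecutive labels.
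It therefore determines the labelling up to rotation and reflection, and reflections destroy positivity.

(2) Since $x_0=x_2+x_6$, we have $x_0^2x_1=0$ in $B$, and likewise $x_1^2x_2=0$.
Using also $x_0=x_1+x_3$ and $x_1=x_2+x_4$, we obtain
\[
0=x_0E_1=x_0^2x_2\,y_1=x_0x_2x_3\,y_1,\qquad
0=x_1E_1=x_0x_1^2\,y_2=x_0x_1x_4\,y_2 .
\]
Lemma \ref{lem:ann} gives $y_1\in\langle x_1,x_4\rangle$ and $y_2\in\langle x_2,x_6\rangle$.
By rotation, $y_j\in\langle x_j,x_{j+3}\rangle\cap\langle x_j,x_{j+4}\rangle=\langle x_j\rangle$ for every $j$.
\end{proof}

\begin{prop}\label{prop:rigid4}
If two positive configurations $x$, $\tx$ on $C^4(7)^*$ in $L$ have the same ideal $I$, then after a rotation $\tx_j=\pm x_j$ for all $j$.
\end{prop}

\begin{proof}
We show that, after a rotation, for each $k\ge1$ there are odd integers $u_j$ with $u_j\tx_j\equiv x_j\bmod 2^k$.
The case $k=1$ is Lemma \ref{lem:key}(1).
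Suppose $u_j\tx_j=x_j+2^ky_j$.
Since $S/I$ is torsion-free,
\[
2^{-k}\bigl(u_{j-1}u_ju_{j+1}\,\tx_{j-1}\tx_j\tx_{j+1}-x_{j-1}x_jx_{j+1}\bigr)\in I ,
\]
and this polynomial reduces to $E_j$ mod $2$.
By Lemma \ref{lem:key}(2), $y_j\equiv c_jx_j\bmod 2$ for some integers $c_j$.
Then the integers $(1+2^kc_j)u_j$ work for $k+1$.

It follows that $\tx_j\wedge x_j$ is divisible by every power of $2$, so it is zero.
Both vectors are primitive, so $\tx_j=\pm x_j$.
\end{proof}

\subsection{Counting}
We put a positive configuration in normal form.
Use $x_1,x_6,x_3$, in this order, as a basis of $L$.
By the basic triples $036$, $236$, $146$, $135$, there is a unique choice of signs of the other four vectors such that
\[
x_0=(1,g,h),\qquad x_2=(1,s,r),\qquad x_4=(e,t,1),\qquad x_5=(k,1,f).
\]
Positivity says that $e,f,g$ are even and $h,k,r,s,t$ are odd.
We choose the signs of $x_1,x_6,x_3$ so that $r,t>0$.
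This choice is unique up to a simultaneous change, which has no effect on the coordinates.
So each isomorphism class has exactly one normal form.
Note that the normalization of $x_1,\dots,x_6$ does not involve $x_0$.

Nine basic triples remain.
The triples $145$, $246$, $035$ and $125$, $256$, $034$, $014$ give, in this order,
\begin{equation}\label{eq:seven}
tf,\ er,\ gk\in\{0,2\},\qquad sf-r,\ f-rk,\ t-eg,\ g-ht\in\{\pm1\}.
\end{equation}
The triples $024$ and $025$ give $U,V\in\{\pm1\}$, where
\begin{align*}
U&=(s-rt)(1-eh)+(ht-g)(1-er),\\
V&=(1-sk)(h-fg)+(sf-r)(1-gk).
\end{align*}
In particular $[5,6,1]=\pm f\in\{0,\pm2\}$.
Applying this to the rotated configurations, we see that
\begin{equation}\label{eq:bound}
\text{every even determinant $[i,j,l]$ of a positive configuration is $0$ or $\pm2$.}
\end{equation}

\begin{lem}\label{lem:count}
Exactly $16$ tuples $(x_1,\dots,x_6)$ occur in normal forms.
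Two of them admit four choices of $x_0$, six admit two choices, and eight admit one.
\end{lem}

\begin{proof}
By \eqref{eq:seven}, $e,f\in\{0,2\}$.
If $eg=0$, then $t=1$ and $h=g\pm1$.
If $eg\ne0$, then $e=2$, $g=2k$, $k=\pm1$ and $t=4k\pm1>0$.
Together with $ht=g\pm1$, this forces $(e,g,k,t,h)=(2,2,1,3,1)$ and $f=0$.

Suppose $f=0$.
Then $r=1$, $k=\pm1$ and $g\in\{0,2k\}$.
The solutions of \eqref{eq:seven} are the following, with $s$ arbitrary and with $k=1$ in the last row.
\[
\begin{array}{ccc|cc|l}
e&t&(g,h)&U&V&U,V\in\{\pm1\}\text{ exactly when}\\ \hline
0&1&(0,1)&s&-sk&s=\pm1\\
0&1&(0,-1)&s-2&sk-2&k=1,\ s\in\{1,3\}\\
0&1&(2k,k)&s-k-1&k-s+1&s\in\{k,k+2\}\\
0&1&(2k,3k)&s+k-1&3(k-s)+1&k=s=1\\
2&1&(0,1)&-s&-sk&s=\pm1\\
2&1&(0,-1)&3s-2&sk-2&k=s=1\\
2&3&(2,1)&2-s&2-s&s\in\{1,3\}
\end{array}
\]

Suppose $f=2$.
Then $t=1$, $eg=0$, $rk\in\{1,3\}$, and $2s=r\pm1$ gives $s=1$.
If $r=k=1$, then $U,V\in\{\pm1\}$ automatically.
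If $(r,k)=(3,1)$, then $e=0$, $V=\pm1$ and $U=h-g-2$, so the condition is $h=g+1$.
If $(r,k)=(1,3)$, then $g=0$, $U=\pm1$ and $V=1-2h$, so the condition is $h=1$.

Sorting these solutions gives the following list, which proves the lemma.
\[
\begin{array}[b]{l|l}
(e,f,k,r,s,t)&(g,h)\\ \hline
(0,0,1,1,1,1),\ (0,2,1,1,1,1)&(0,\pm1),\ (2,1),\ (2,3)\\ \hline
(2,0,1,1,1,1),\ (2,2,1,1,1,1)&(0,\pm1)\\
(0,0,-1,1,\pm1,1)&(0,1),\ (-2,-1)\\
(0,0,1,1,3,1)&(0,-1),\ (2,1)\\
(0,2,1,3,1,1)&(0,1),\ (2,3)\\ \hline
(0,0,1,1,-1,1),\ (2,0,1,1,-1,1),\ (2,0,-1,1,\pm1,1)&(0,1)\\
(0,2,3,1,1,1),\ (2,2,3,1,1,1)&(0,1)\\
(2,0,1,1,1,3),\ (2,0,1,1,3,3)&(2,1)
\end{array}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $n=4$ and of Theorem \ref{thm:main}(2)]
The first statement follows from Proposition \ref{prop:rigid4}.
By that proposition and Theorem \ref{thm:DJ}, each of $\M_P$, $\M_P^{\rm homeo}$, $\M_P^{\rm coh}$ is the set of orbits of the rotation group on the isomorphism classes of positive configurations.
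There are $2\cdot4+6\cdot2+8=28$ such classes.

A class fixed by the rotations would give $\gamma\in GL(3,\Z)$ with $\gamma x_j=\pm x_{j+1}$ for all $j$.
The order of $\gamma$ would be finite and divisible by $7$.
This is impossible, since a primitive seventh root of unity has degree $6$ over $\Q$.
So the action is free, and there are $4$ orbits.
\end{proof}

\section{CLASSIFICATION OVER $C^5(8)^*$}\label{sec:5}

\begin{prop}\label{prop:rigid5}
If two positive configurations $x$, $\tx$ on $C^5(8)^*$ in $L$ have the same ideal $I$, then $\tx_j=\pm x_j$ for $1\le j\le6$, and $\{\pm\tx_0,\pm\tx_0'\}=\{\pm x_0,\pm x_0'\}$.
\end{prop}

\begin{proof}
\emph{Step 1: the configurations agree mod $2$.}
Let $\Xi$ be the set of primitive vectors of $L^*$ at which all cubics in $I$ vanish.
A set of indices meets each of $123$, $234$, $345$, $456$ exactly when it contains one of the pairs
\begin{equation}\label{eq:pairs}
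14,\quad 24,\quad 25,\quad 34,\quad 35,\quad 36 .
\end{equation}
Each of these pairs forms a basic triple with $0$ and with $0'$.
So $\Xi$ consists of the vectors $\pm\xi_{ij}$ for these pairs, and $x_0,x_0'$ take only the values $\pm1$ on $\Xi$.
Since $\Xi$ depends only on $I$, the same holds for $\tx_0,\tx_0'$.

Mod $2$, the kernels of $\xi_{24},\xi_{35},\xi_{34}$ are the lines $124$, $235$, $346$, which have no common point.
So these three vectors span $L^*$ mod $2$, and $x_0,x_0',\tx_0,\tx_0'$ are all congruent mod $2$.
By Lemma \ref{lem:ann}, $(\bar I:x_0')$ is the mod $2$ ideal of the configuration $(x_0,\dots,x_6)$ on $C^4(7)^*$, and likewise for $\tx$.
Lemma \ref{lem:key}(1) now shows that $\tx_j\equiv x_j\bmod2$ for all $j$; the rotation is trivial because $\tx_0\equiv x_0$.

\smallskip
\emph{Step 2: up to signs, $\tx_j\equiv x_j \bmod 4$ for $1\le j\le6$.}
Put $y_j=\frac12(\tx_j-x_j)$ for these $j$, and put $y_0=\frac12(\tx_0-x_0)+\frac12(\tx_0'-x_0')$.
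If $f$ is one of the seven generators of $I$ and $\tilde f$ is its counterpart for $\tx$, then $\frac12(\tilde f-f)\in I$.
Mod $2$ these seven polynomials are
\[
E_2,\ E_3,\ E_4,\ E_5,\ x_0'E_6,\ x_0'E_0,\ x_0'E_1 .
\]
So every $E_j$ vanishes in $\bar S/(\bar I:x_0')=B$.
By Lemma \ref{lem:key}(2), $\tx_j\equiv\pm x_j\bmod4$ for $1\le j\le6$.
We change the signs of the $\tx_j$ so that the sign is always $+$.

\smallskip
\emph{Step 3: $\tx_j=x_j$ for $1\le j\le6$.}
For a pair $ij$ in \eqref{eq:pairs}, the vector $\tilde\xi_{ij}$ lies in $\Xi$ and is congruent to $\xi_{ij}$ mod $4$.
Its values on $x_i$ and $x_j$ are thus determinants of the configuration $x$ that are divisible by $4$.
By \eqref{eq:bound} they vanish.
So $\tilde\xi_{ij}=\pm\xi_{ij}$, and the congruence gives $\tilde\xi_{ij}=\xi_{ij}$.
In other words,
\[
\tx_i\wedge\tx_j=x_i\wedge x_j\quad\text{for all pairs in \eqref{eq:pairs}.}
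\]
Up to sign, $x_2$, $x_3$, $x_4$ are the primitive vectors killed by the independent pairs $\{\xi_{24},\xi_{25}\}$, $\{\xi_{34},\xi_{35}\}$, $\{\xi_{24},\xi_{34}\}$ respectively.
With Step 2 this gives $\tx_j=x_j$ for $j=2,3,4$.
Then $\tx_5-x_5$ is a multiple of both $x_2$ and $x_3$, so it is zero.
Also $\tx_1=x_1+\alpha x_4$ and $\tx_6=x_6+\beta x_3$ for some integers $\alpha,\beta$.

The basic triple $125$ has determinant $\pm1$ in both configurations, and the two determinants agree mod $4$, so they are equal.
Thus $\alpha[4,2,5]=0$, and $\alpha=0$ because $[4,2,5]$ is odd.
In the same way the basic triple $146$ gives $\beta[1,4,3]=0$, so $\beta=0$.

\smallskip
\emph{Step 4: $\tilde q=\pm q$.}
Change the sign of $\tx_0'$, if necessary, so that $d=\tilde q-q$ vanishes at $\xi_{34}$.
By Step 3, the products of $d$ with $x_5x_6$, $x_1x_2$ and $x_6x_1$ lie in $I$.
Lemma \ref{lem:ann} then shows that
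\[
d\in\Z q+x_4L,\qquad d\in\Z q+x_3L,\qquad d\in\Z q+\Z x_2x_3+\Z x_4x_5 .
\]
Evaluating at $\xi_{34}$, we see that the coefficient of $q$ is zero each time.
So $d$ is a combination of $x_2x_3$ and $x_4x_5$ that is divisible by both $x_3$ and $x_4$.
The $x_j$ are pairwise non-proportional, so $d=0$.
Thus $\tx_0\tx_0'=x_0x_0'$, and unique factorization in $S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $n=5$ and of Theorem \ref{thm:main}(3)]
The first statement follows from Proposition \ref{prop:rigid5}.
By that proposition and Theorem \ref{thm:DJ}, each of $\M_P$, $\M_P^{\rm homeo}$, $\M_P^{\rm coh}$ is the set of positive configurations up to isomorphism and the exchange of $x_0$ and $x_0'$.
Such a class is given by one of the $16$ tuples of Lemma \ref{lem:count}, together with an unordered pair of admissible choices of $x_0$, possibly equal.
The number of classes is therefore
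\[
2\binom52+6\binom32+8\binom22=46 .\qedhere
\]
\end{proof}

\end{document}
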